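\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{defi}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Confdim}{Confdim}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\title[Proper actions on $L^p$ spaces and conformal dimension]{Proper actions on $L^p$ spaces and the conformal dimension of a relatively hyperbolic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

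\begin{document}

\begin{abstract}
We attach to a relatively hyperbolic group a finite exponent $Q$, a relative conformal dimension, and show that for $p>Q$ the group acts properly on an $L^p$ space exactly when its peripheral subgroups do. This can fail at $p=Q$. For every such group, $Q$ is the threshold for relatively proper actions over the regular representation.
\end{abstract}

\maketitle

\section*{Introduction}
A group with Kazhdan's property (T) has bounded orbits in every affine isometric action on a Hilbert space, and a group with the Haagerup property has a proper such action. There are infinite hyperbolic groups of both kinds, but the difference disappears on $L^p$ spaces for large $p$. Following P. Pansu's work \cite{Pan1}, Y. de Cornulier, R. Tessera and A. Valette \cite{CTV} showed that $Sp(n,1)$ acts properly on $L^p$ for $p>4n+2$. G. Yu \cite{Yu} obtained a proper action on some $\ell^p$ space for every hyperbolic group (see also \cite{Nic,AL}), and M. Bourdon \cite{Bou} showed that any $p>1$ above the Ahlfors regular conformal dimension $\Confdim\partial G$ will do.

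I. Chatterji and F. Dahmani \cite{CD} extended Yu's theorem to relatively hyperbolic groups. They combine proper actions of the peripheral subgroups into a proper action of the whole group, using an exponent that is large enough in terms of a flow on the coned-off graph. Our purpose is to find the optimal range of exponents for this combination.

Throughout, $G$ is an infinite finitely generated group, hyperbolic relative to a possibly empty family $\PP=\{H_1,\dots,H_k\}$ of infinite proper subgroups. (Finite peripheral subgroups can be discarded.) We fix a finite symmetric generating set $\Sigma$. Actions are by affine isometries on real Banach spaces, measure spaces are standard and $\sigma$-finite, and the cocycle of an action is the orbit map of $0$. An action is {\it relatively proper} if its cocycle tends to infinity with the {\it relative length}, the word length over $\Sigma\cup\bigcup_iH_i$.

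\begin{defi}\label{def:Q}
A map $f$ from $G$ to a Banach space is {\it $p$-Dirichlet} if
$$\sum_{x\in G,\,s\in\Sigma}\|f(xs)-f(x)\|^p<\infty.$$
An exponent $p\in[1,\infty)$ is {\it separating} if, for any two distinct points of the Bowditch boundary, some $p$-Dirichlet function $f:G\to[0,1]$ equals $0$ near the first and $1$ near the second. The {\it relative conformal dimension} $Q(G,\PP)$ is the infimum of the separating exponents.
\end{defi}

This number is always finite. It is at most the larger of $1$ and the conformal dimension of the Bowditch boundary, with equality when $\PP$ is empty (Proposition \ref{prop:Q}). Our main result is the following.

\begin{thm}\label{main}
Let $p>Q(G,\PP)$, or more generally let $p$ be separating. Then $G$ acts properly on an $L^p$ space (respectively, on an $\ell^p$ space) if and only if every $H_i$ does.

More precisely, let each $H_i$ act on a Banach space $E_i$, with cocycle $b_i$. Then, for some $N$ and $\varepsilon>0$, the group $G$ acts on the $\ell^p$-sum $\ell^p(G)^N\oplus\bigoplus_i\ell^p(G/H_i,E_i)$ with a cocycle $c$ satisfying
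\begin{equation}\label{eq:main}
\|c(g)\|^p\geq\varepsilon\,|g|_b\qquad\text{for all }g\in G.
\end{equation}
Here $|\cdot|_b$ is the weighted word length in which a letter of $\Sigma$ costs $1$ and a letter $h\in H_i$ costs $1+\|b_i(h)\|^p$.
\end{thm}

If $p>1$ and the $E_i$ are uniformly convex, then so is this sum \cite{Day}, and we recover the statement of \cite{CD} on uniformly convex spaces. If all $E_i$ are zero, we get a relatively proper action on $\ell^p(G)^N$. Already in that case the range of $p$ is the best possible, for every pair $(G,\PP)$.

\begin{thm}\label{converse}
Let $1<p<\infty$. Then $p$ is separating if and only if, for some Banach space $E$, the group $G$ has a relatively proper action on $\ell^p(G,E)$ whose linear part is left translation.
\end{thm}

Allowing other linear parts, one could hope to include $p=Q(G,\PP)$ in the first assertion of Theorem \ref{main}. One could also hope that this assertion holds whenever $G$ has some relatively proper action on an $L^p$ space, a condition that is necessary for $G$ to act properly. Both statements are false.

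\begin{thm}\label{examples}
\begin{enumerate}
\item There is a hyperbolic group $G_1$ with $\Confdim\partial G_1=10$ that has no proper action on an $L^p$ space for any $p\leq10$. It is hyperbolic relative to an infinite cyclic subgroup $C$, and $Q(G_1,\{C\})=10$.
\item There is a group $G_2$, hyperbolic relative to a subgroup $H$, such that $H$ acts properly on an $L^{10}$ space and $G_2$ acts relatively properly on an $L^{10}$ space, but $G_2$ has no proper action on an $L^{10}$ space.
\end{enumerate}
\end{thm}

In particular Bourdon's theorem does not extend to the endpoint. Individual groups, such as real hyperbolic lattices, can of course act properly below $Q$. We do not know whether the failure in (2) can occur on an open interval of exponents.

Besides \cite{CD}, the closest earlier works are those of E. Guentner, E. Reckwerdt and R. Tessera \cite{GRT}, on peripheral subgroups of polynomial growth, and of Chatterji, Dahmani, T. Haettel and J. L\'ecureux \cite{CDHL}, on groups acting on hyperbolic spaces with a suitable measure. It is observed in \cite{CD} that results of M. Puls \cite{Pul} and V. Gerasimov \cite{Ger} give an action without fixed point, and our proof that $Q$ is finite comes from this observation. Definition \ref{def:Q} is modeled on the description of conformal dimension by Bourdon and B. Kleiner \cite{BK}, which uses Dirichlet functions that are continuous at infinity. For uniformly Lipschitz actions the situation is different, see \cite{GZ}.

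Let us describe the strategy. If $G=H*H'$, every $x\in G$ has a first syllable in $H$, possibly trivial. Composing this projection with a cocycle of $H$ gives a cocycle of $G$ in the induced representation. Chatterji and Dahmani replace the projection by a probability measure, their {\it random coset representative}. We keep this idea, but obtain the measures from a partition of unity made of the $H$-translates of a single Dirichlet function. The exponent is then the one of that function.

For Theorem \ref{converse}, if $p$ is not separating, we find long paths on which all the coordinates of a given cocycle are almost constant. Above these paths we build binary trees that avoid the cusps, and the cocycle is bounded on the trees. Theorem \ref{examples} rests on a rigidity statement: a cocompact lattice of $PSp(2,1)$ acts properly on $L^{10}$, but in all its actions on $L^{10}$ the norm of the cocycle is the same, up to a scalar and a bounded error. We prove this with a nonlinear Bochner formula, inspired by the one K. Corlette used for harmonic maps \cite{Cor}.

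For hyperbolic groups we obtain a converse to Bourdon's theorem and a formula for the conformal dimension.

\begin{cor}\label{cor:hyp}
Let $G$ be a non-elementary hyperbolic group. The infimum of those $p>1$ for which $G$ has a proper cocycle in a multiple of $\ell^p(G)$ is $\max\{1,\Confdim\partial G\}$. If $G$ is also hyperbolic relative to $\PP$, this number equals
$$\max\{Q(G,\PP),\ \Confdim\partial H_1,\dots,\Confdim\partial H_k\}.$$
\end{cor}

\section{Working in the cusped graph}
The groups $H_i$ are finitely generated and undistorted \cite{Osi}, and we assume that $\Sigma$ contains generators of each of them. The {\it cusped graph} $Y$ of Groves and Manning is obtained from the Cayley graph by attaching a combinatorial horoball along each left coset $P$ of each $H_i$. We use the following standard facts \cite[\S3]{GM}, \cite{Bow}.

The graph $Y$ is locally finite and hyperbolic, $G$ acts freely on its vertices, and $\partial Y$ is the Bowditch boundary. The vertices outside $G$ fall into connected components $B_P$, which we call horoballs, and a path can enter $B_P$ only through $P$. From each point of $P$ starts a vertical geodesic ray, whose point at time $n$ is at distance $n$ from $G$. The set $P\cup B_P$ contains these rays and has a single accumulation point $\xi_P\in\partial Y$.

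Let $\overline Y$ be the compact space formed by the vertices and $\partial Y$. By the convergence property, $H_i$ acts properly discontinuously on $\overline Y\setminus\{\xi_{H_i}\}$. We write $d$ for the metric of $Y$, put $|x|=d(1,x)$, and denote Gromov products by $(x|y)_v$, omitting $v$ when $v=1$. Fix an integer $\delta\geq1$ with
$$(x|z)_v\geq\min\{(x|y)_v,(y|z)_v\}-\delta$$
for all vertices $v,x,y,z$.

\subsection{Geodesics through the identity}
Let $Z$ be the closure in $\overline Y\times\overline Y$ of the set of pairs of distinct vertices joined by a geodesic through $1$. Such pairs have Gromov product zero, so $Z$ is a compact set disjoint from the diagonal. Choose open neighborhoods $U_i$ of $\xi_{H_i}$ with $(U_i\times U_i)\cap Z=\emptyset$. Then choose $R_0\geq1$ such that every $h\in H_i$ with $|h|\geq R_0$ lies in $U_i$.

\begin{lemma}\label{lem:entry}
\begin{enumerate}
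\item We have $G=H_i\cdot(G\setminus U_i)$.
\item Let $t\in G$ and $h\in H_i$ with $|h|\geq R_0$. If $x,t,th,y$ lie in this order on a geodesic, then neither $t^{-1}x$ nor $(th)^{-1}y$ is in $U_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A ray from $x\in G$ to $\xi_{H_i}$ stays at bounded distance from a vertical ray. It therefore enters $B_{H_i}$, and so contains some $h\in H_i$. Then $(h^{-1}x,\xi_{H_i})\in Z$, whence $h^{-1}x\notin U_i$.

(2) The pairs $(t^{-1}x,h)$ and $((th)^{-1}y,h^{-1})$ are in $Z$, and $h^{\pm1}\in U_i$.
\end{proof}

\subsection{Separating exponents}
A $p$-Dirichlet function is $q$-Dirichlet for $q>p$, so every exponent above $Q(G,\PP)$ is separating.

\begin{lemma}\label{lem:closed}
If $p$ is separating and $A,B\subset\overline Y$ are disjoint closed sets, then some $p$-Dirichlet function $G\to[0,1]$ equals $0$ on $A\cap G$ and $1$ on $B\cap G$.
\end{lemma}
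\begin{proof}
Any two points of $\overline Y$ are separated in the sense of Definition \ref{def:Q}, since vertices are isolated. Finite maxima and minima of $p$-Dirichlet functions are $p$-Dirichlet. By compactness, a finite maximum gives a function equal to $1$ on $B\cap G$ and to $0$ near a given point of $A$. Take a finite minimum of such functions.
\end{proof}

\begin{prop}\label{prop:Q}
\begin{enumerate}
\item The number $Q(G,\PP)$ is finite.
\item If a visual metric on $\partial Y$ is quasisymmetric to an Ahlfors $q$-regular metric, $q>0$, then $Q(G,\PP)\leq\max\{1,q\}$.
\item If $G$ is hyperbolic, then $Q(G,\emptyset)=\max\{1,\Confdim\partial G\}$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Give length $\lambda^n$ to the edges of the Cayley graph at word distance $n$ from $1$. Gerasimov \cite{Ger} proved that, for some $\lambda<1$, the identity of $G$ extends continuously from the completion of this metric, which is compact, to $G\cup\partial Y$. The traces on $G$ of two disjoint closed subsets of $\overline Y$ are therefore at positive distance, and a truncated multiple of the distance to one of them separates them. This function is $p$-Dirichlet as soon as $\lambda^p\,\#\Sigma<1$.

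(2) We follow Bourdon and Pajot \cite{BP}. Let $\rho$ be the regular metric and $\epsilon$ the visual parameter. Every $x\in G$ is uniformly close to a geodesic line, so we can choose $\eta_x\in\partial Y$ with $(x|\eta_x)\geq|x|-C$. Let $r_x$ be the $\rho$-diameter of the visual ball of center $\eta_x$ and radius $e^{-\epsilon|x|}$.

Regularity makes $\partial Y$ uniformly perfect, and quasisymmetry then gives two estimates. First, $\rho(\eta_x,\eta_{xs})\leq Cr_x$ for $s\in\Sigma$. Second, if $r_x,r_y\in(r,2r]$ and $\rho(\eta_x,\eta_y)\leq r$, then the two visual balls have comparable radii and their distance is at most a fixed multiple of these radii, so that $d(x,y)\leq C$. Thus at most $Cr^{-q}$ elements $x$ have $r_x\in(r,2r]$, and $\sum r_x^p<\infty$ for $p>q$. For $\xi\in\partial Y$, the function $x\mapsto\rho(\eta_x,\xi)$ is then $p$-Dirichlet, with continuous boundary values $\rho(\cdot,\xi)$. It remains to rescale and truncate it.

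(3) For two-ended groups both sides are $1$. Otherwise (2) gives one inequality. For the other, cover $\partial G$ by generations of balls of geometrically decreasing radii, centered on nets. Let $M_{p,n}$ be the supremum, over all these balls $B$, of the combinatorial $p$-modulus of the chains of balls, $n$ generations below $B$, that join $B$ to the complement of $2B$. This modulus is the least $\sum\varrho^p$ over nonnegative weights $\varrho$ giving each chain total weight at least $1$. By \cite{Car}, $M_{p,n}\to0$ implies $p\geq\Confdim\partial G$.

Represent each ball, with bounded multiplicity, by an element of $G$ whose shadow is comparable to it, and translate so that $B$ is represented by $1$. A chain becomes a sequence in $G$ with steps at most $C$, whose ends have Gromov product at most $C$, and whose distance to $1$ tends uniformly to infinity with $n$. If $p$ is separating, compactness gives finitely many $p$-Dirichlet functions $f_j$ such that, for large $n$, one of them differs by $1$ at the ends of each such sequence. The weight $\varrho(x)=\sum_j\max_{d(x,y)\leq C}|f_j(x)-f_j(y)|$ is then admissible. It lies in $\ell^p(G)$ and only its tail is used, so $M_{p,n}\to0$.
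\end{proof}

\section{Proper actions above the relative conformal dimension}
In this section $p$ is a separating exponent.

\subsection{A relatively proper action}
A $p$-Dirichlet map $f:G\to E$ defines a cocycle for left translation on $\ell^p(G,E)$, by
\begin{equation}\label{eq:cocycle}
c(g)(t)=f(t^{-1}g)-f(t^{-1}).
\end{equation}
Conversely every cocycle has this form, with $f(g)=c(g)(1)$. The next argument is that of Bourdon \cite{Bou}, carried out in $Y$.

\begin{prop}\label{prop:rel}
There is a cocycle $c_0:G\to\ell^p(G)^N$ such that $\|c_0(g)\|^p\geq\#(G\cap[1,g])$ for every $g\neq1$ and every geodesic $[1,g]$ of $Y$.
\end{prop}
\begin{proof}
Cover $Z$ by finitely many products $A_j\times B_j$ of disjoint closed sets, and let $f_j$ be given by Lemma \ref{lem:closed}. Apply \eqref{eq:cocycle} to $f=(f_1,\dots,f_N)$. If $t\in G\cap[1,g]$, then $(t^{-1},t^{-1}g)\in Z$, so $\|c_0(g)(t)\|\geq1$.
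\end{proof}

\subsection{Random projections on a peripheral subgroup}
Fix $H=H_i$ and $U=U_i$. Let $H$ act on a Banach space $E$, with linear part $\pi$ and cocycle $b$.

\begin{lemma}\label{lem:F}
There is a map $F:G\to E$, equivariant for the affine action of $H$ and bounded on $G\setminus U$, such that
$$\sum_{x\in H\backslash G}\|F(xs)-F(x)\|^p<\infty\qquad\text{for all }s\in\Sigma.$$
\end{lemma}
\begin{proof}
Lemma \ref{lem:closed} gives a $p$-Dirichlet function $\varphi:G\to[0,1]$ equal to $1$ outside $U$ and to $0$ near $\xi_H$. Let $K$ be the closure in $\overline Y$ of the $1$-neighborhood of its support. Then $\xi_H\notin K$, so $A=\{h\in H: hK\cap K\neq\emptyset\}$ is finite. Put
$$\nu_x(h)=\frac{\varphi(h^{-1}x)}{\sum_{h'\in H}\varphi(h'^{-1}x)},\qquad F(x)=\sum_{h\in H}\nu_x(h)\,b(h).$$
The sums are finite, and the denominator is at least $1$ by Lemma \ref{lem:entry}(1). The probability measures $\nu_x$ depend $H$-equivariantly on $x$, hence so does $F(x)$.

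Let $M=\max_A\|b\|$. If $x\notin U$, then $x\in K$, and both $\nu_x$ and $\nu_{xs}$ are supported in $A$. Hence $\|F(x)\|\leq M$. Moreover $\|\nu_{xs}-\nu_x\|_1\leq2\sum_h|\varphi(h^{-1}xs)-\varphi(h^{-1}x)|$, so that
$$\|F(xs)-F(x)\|^p\leq(2M)^p(\#A)^{p-1}\sum_{h\in H}|\varphi(h^{-1}xs)-\varphi(h^{-1}x)|^p.$$
Each coset in $H\backslash G$ has a representative outside $U$. Summing over these representatives proves the lemma.
\end{proof}

Realize $\ell^p(G/H,E)$ as the induced representation: its elements are the maps $\Phi:G\to E$ with $\Phi(th)=\pi(h)^{-1}\Phi(t)$ and $\sum_{t\in G/H}\|\Phi(t)\|^p<\infty$, and $G$ acts by left translation.

\begin{prop}\label{prop:ind}
There are a cocycle $c_H:G\to\ell^p(G/H,E)$ and a constant $M$ with the following property. If $t\in G$, $h\in H$, $|h|\geq R_0$, and $1,t,th,g$ lie in this order on a geodesic, then $\|c_H(g)(t)\|\geq\|b(h)\|-2M$.
\end{prop}
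\begin{proof}
Put $c_H(g)(t)=F(t^{-1}g)-F(t^{-1})$. The equivariance of $F$ gives the transformation rule under $H$, and clearly $c_H(gg')(t)=c_H(g)(t)+c_H(g')(g^{-1}t)$. By Lemma \ref{lem:F}, $c_H(g)$ is $p$-summable for $g\in\Sigma$, hence for all $g$. Let $M$ bound $\|F\|$ outside $U$. By Lemma \ref{lem:entry}(2), $\|F(t^{-1})\|\leq M$, and $F(t^{-1}g)=h\cdot F((th)^{-1}g)$ is within $M$ of $h\cdot0=b(h)$.
\end{proof}

\subsection{Combining the actions}
\begin{proof}[Proof of Theorem \ref{main}]
Let $c=c_0\oplus\bigoplus_ic_{H_i}$. For $g\neq1$, let $1=x_0,\dots,x_m=g$ be the successive elements of $G$ on a geodesic of $Y$. Each $u_j=x_{j-1}^{-1}x_j$ lies in $\Sigma$ or in some $H_i$, and $m\leq\|c_0(g)\|^p$.

Let $I_i$ be the set of $j$ with $u_j\in H_i$ and $|u_j|\geq R_0$. The cosets $x_{j-1}H_i$, for $j\in I_i$, are distinct. Indeed, if $j<j'$ gave the same coset, then $x_j^{-1}x_{j'}$ would be an element of $H_i$ of length at least $R_0$, hence of $U_i$, contrary to Lemma \ref{lem:entry}(2). Proposition \ref{prop:ind} now gives
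$$\sum_{j\in I_i}\|b_i(u_j)\|^p\leq2^p\big(\|c_{H_i}(g)\|^p+(2M)^pm\big).$$
The remaining letters $u_j$ range over a fixed finite set. The total cost of the word $u_1\cdots u_m$ is thus at most a constant times $\|c(g)\|^p$, which is \eqref{eq:main}.

If the $b_i$ are proper, the balls of $|\cdot|_b$ are finite, so $c$ is proper. If the $E_i$ are $L^p$ spaces, or $\ell^p$ spaces, so is the space we have constructed. Conversely, a proper action of $G$ restricts to a proper action of each $H_i$.
\end{proof}

\begin{rem}\label{rem:MS}
Marrakchi and de la Salle \cite[Theorem 1]{MS} proved that, for $r\leq p$, any action on an $L^r$ space with cocycle $b$ yields one on an $L^p$ space with cocycle $b'$ such that $\|b'(g)\|^p=\|b(g)\|^r$. So if each $H_i$ acts properly on an $L^{p_i}$ space, then $G$ acts properly on an $L^p$ space whenever $p>Q(G,\PP)$ and $p\geq\max p_i$. For sequence spaces we claim no such change of exponent.

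Note also that \eqref{eq:main} controls compression. If the $\|b_i\|$ grow at least like the power $\alpha\leq1/p$ of the word length, so does $\|c\|$, because $x\mapsto x^{\alpha p}$ is subadditive.
\end{rem}

\section{The threshold for the regular representation}

\subsection{Thick elements}
Call $a\in G$ {\it $D$-thick} if some geodesic $[1,a]$ of $Y$ stays within distance $D$ of $G$. The second part of the next lemma is Haagerup's inequality for thick elements. It needs no assumption on the peripheral subgroups, and its proof is the usual centroid argument (see \cite{Sap}).

\begin{lemma}\label{lem:thick}
Fix $D\geq0$.
\begin{enumerate}
\item For each $m$, only finitely many $D$-thick elements have relative length at most $m$.
\item There is $C$ such that, for every set $A$ of $D$-thick elements with $|a|\leq r$, the operator $T_Au(t)=\sum_{a\in A}u(ta)$ has norm at most $C(r+1)^{3/2}(\#A)^{1/2}$ on $\ell^2(G)$.
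\end{enumerate}
\end{lemma}
\begin{proof}
(1) A geodesic between two points $x,y$ of a peripheral coset is uniformly close to the union of the vertical rays from $x$ and $y$. Hence any of its points at bounded distance from $G$ is at bounded distance from $\{x,y\}$. Write $a$ as a product of at most $m$ letters and join consecutive prefixes by geodesics. By thinness of this polygon, a $D$-thick geodesic $[1,a]$ is covered by $m+1$ balls whose radius depends only on $m$ and $D$. This bounds $|a|$.

(2) After inverting the variable, we must bound $\sum_{a\in A,\,x\in G}u(a^{-1}x)w(x)$ for nonnegative $u,w\in\ell^2(G)$. By thickness, for each $(a,x)$ we can choose $m\in G$ within a uniform distance $C_1$ of the three sides of any geodesic triangle $(1,a,x)$. For $y\in G$, let $I(y)$ be the set of elements of $G$ of length at most $r+C_1$ that lie within $C_1$ of a chosen geodesic $[1,y]$. Then $\#I(y)\leq C_2(r+1)$.

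Put $n=a^{-1}m$ and $l=m^{-1}x$. Then $a=mn^{-1}$, $x=ml$ and $a^{-1}x=nl$, while $m\in I(a)\cap I(x)$ and $n\in I(a^{-1}x)$. Our sum is therefore at most
$$\sum_{m,n,l}\big[\mathbf 1_A(mn^{-1})\mathbf 1_{I(mn^{-1})}(m)\big]\,\big[u(nl)\mathbf 1_{I(nl)}(n)\big]\,\big[w(ml)\mathbf 1_{I(ml)}(m)\big].$$
This is the trace of a product of three matrices. Their Hilbert--Schmidt norms are at most $(C_2(r+1))^{1/2}$ times $(\#A)^{1/2}$, $\|u\|_2$ and $\|w\|_2$ respectively.
\end{proof}

\subsection{A tree above a path}
Let $K\geq0$ be an integer, and let $\gamma$ be a finite path in the Cayley graph whose endpoints have Gromov product at most $K$ in $Y$. For $z\in\gamma$, the function $(z|\cdot)$ changes by at most $1$ along each edge of $\gamma$. It equals $|z|$ at $z$, and is at most $K+\delta$ at one of the endpoints. Hence
\begin{equation}\label{eq:ivt}
\text{for every }s\in[K+\delta,|z|]\text{ there is }z'\in\gamma\text{ with }s\leq(z|z')\leq s+1.
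\end{equation}
We first use this to steer away from horoballs.

\begin{lemma}\label{lem:return}
For each $D$ there is an integer $R=R(D)$, independent of $K$ and $\gamma$, with the following property. Let $z\in\gamma$, and let $v$ be a vertex of a geodesic $[1,z]$ with $|v|\geq K+\delta$, $d(v,G)\leq D$ and $d(v,\gamma)>R$. Then there are $z'\in\gamma$ with $(z|z')\geq|v|$, and $v'\in G$ on a geodesic $[1,z']$, with $|v|\leq|v'|\leq|v|+R$.
\end{lemma}
\begin{proof}
Up to the action of $G$, there are finitely many pairs $(v,P)$ with $d(v,G)\leq D$ and $d(v,B_P)\leq4\delta$. So there is $L$, depending only on $D$, that bounds $(\xi_P|\xi_{P'})_v$ whenever $(v,P)$ and $(v,P')$ are such pairs and $\xi_P\neq\xi_{P'}$. Put $s=L+100\delta$. Since $B_P$ accumulates only at $\xi_P$, we can choose $R\geq2s$ so that, for all these pairs, $(w|\xi_P)_v\geq2s$ whenever $w\in B_P$ and $d(v,w)\geq R$.

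By \eqref{eq:ivt}, take $z''\in\gamma$ with $|v|+s\leq(z|z'')\leq|v|+s+1$. The point of $[1,z'']$ at distance $|v|$ from $1$ is within $4\delta$ of $v$, so
$$s\leq(z|z'')_v\leq s+3\delta.$$
Suppose the conclusion fails both for $z'=z$ and for $z'=z''$. As $z,z''\in G$, both geodesics continue past distance $|v|+R$ from $1$, and between distances $|v|$ and $|v|+R$ they stay in horoballs $B_P$ and $B_{P'}$. Let $w,w''$ be their points at distance $|v|+R$. The four products $(z|w)_v$, $(w|\xi_P)_v$, $(z''|w'')_v$ and $(w''|\xi_{P'})_v$ are at least $2s$. By hyperbolicity $(\xi_P|\xi_{P'})_v$ is within $20\delta$ of $s$. It is thus finite and larger than $L$, a contradiction.
\end{proof}

\begin{prop}\label{prop:tree}
There are constants $R_1,D_1$ depending only on $Y$, and $R_2$ depending also on $K$, with the following property. If $d(1,\gamma)>R_2$, there is a finite rooted tree, whose nodes are distinct elements of $G$, such that:
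\begin{enumerate}
\item the root has length at most $R_2$;
\item each node $v$ is either a leaf with $d(v,\gamma)\leq R_1$, or has exactly two children, both within distance $R_1$ of $v$;
\item if $w$ is a descendant of $v$ after $j$ generations, then $v^{-1}w$ is $D_1$-thick and $j\leq|v^{-1}w|\leq jR_1$.
\end{enumerate}
\end{prop}
\begin{proof}
Each node will be an element $v\in G$ with $|v|\geq K+\delta$ lying on a geodesic $[1,z]$ with $z\in\gamma$. Put $R_2=K+\delta+R(K+\delta)$. Lemma \ref{lem:return}, applied at distance $K+\delta$ from $1$, provides the root.

Put $R_1=R(24\delta)+100\delta$. A node $v$ with $d(v,\gamma)\leq R_1$ is declared a leaf. Otherwise let $z_1=z$, and choose $z_2\in\gamma$ with $|v|\leq(z_1|z_2)\leq|v|+1$. The point of $[1,z_i]$ at distance $|v|+20\delta$ from $1$ is within $24\delta$ of $v$. Applying Lemma \ref{lem:return} to it gives the child $v_i$, with
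$$|v|+20\delta\leq|v_i|\leq|v|+20\delta+R(24\delta),\qquad(v_i|z_i)\geq|v|+19\delta.$$
Hyperbolicity then gives $(v|v_i)\geq|v|-2\delta$, so that $d(v,v_i)\leq R_1$, and $(v_1|v_2)\leq|v|+3\delta$. The construction stops, since lengths increase and are bounded by $\max_{z\in\gamma}|z|$.

By induction on the number of generations, $(v|w)\geq|v|-3\delta$ for every descendant $w$ of $v$. An element common to the subtrees at $v_1$ and $v_2$ would thus force $(v_1|v_2)\geq|v|+16\delta$. Hence the nodes are distinct. Along a branch, each step has length at most $R_1$ and increases $|\cdot|$ by at least $1$. Branches are therefore uniform quasi-geodesics made of elements of $G$, and the Morse lemma gives (3).
\end{proof}

\subsection{Cocycles are bounded on the tree}
\begin{proof}[Proof of Theorem \ref{converse}]
One direction is Theorem \ref{main} with $E_i=0$. Conversely, let $c$ be a relatively proper cocycle in $\ell^p(G,E)$, and write it as in \eqref{eq:cocycle}. Then $f$ is $p$-Dirichlet and
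$$\|c(v^{-1}w)\|^p=\sum_{t\in G}\|f(tv)-f(tw)\|^p.$$
Choose positive summable numbers $(\epsilon_t)_{t\in G}$ and a positive summable function $\varrho_0$ on the edges of the Cayley graph. Give the edge $\{x,y\}$ the length
$$\varrho(x,y)=\varrho_0(x,y)+\sum_t\epsilon_t\|f(tx)-f(ty)\|.$$
This function is $p$-summable. So if two boundary points have neighborhoods whose traces on $G$ are at positive $\varrho$-distance, a truncated distance function separates them.

Assume that $p$ is not separating. Then there are paths $\gamma_n$, of $\varrho$-length tending to $0$, whose endpoints converge to two distinct boundary points. The Gromov products of these endpoints are bounded by some $K$. Moreover $d(1,\gamma_n)\to\infty$, and $\diam f(t\gamma_n)\to0$ for each $t\in G$.

The function $h(g)=\max\{\|f(ga)-f(g)\|:a\in G,\ |a|\leq R_1\}$ is in $\ell^p(G)$. Let $v$ be a node of the tree above $\gamma_n$, and let $A_j(v)$ be its set of descendants after $j$ generations. Descend from $v$ by choosing children at random, and jump to $\gamma_n$ from the leaf that is reached. Taking expectations in the triangle inequality gives
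$$\operatorname{dist}\big(f(tv),f(t\gamma_n)\big)\leq e_{n,v}(t),\qquad\text{where }e_{n,v}(t)=\sum_{j\geq0}2^{-j}\sum_{w\in A_j(v)}h(tw).$$
The operator $2^{-j}T_{v^{-1}A_j(v)}$ has norm at most $1$ on $\ell^1$ and on $\ell^\infty$. By Lemma \ref{lem:thick}(2), its norm on $\ell^2$ is at most $C(jR_1+1)^{3/2}2^{-j/2}$. Since $1<p<\infty$, interpolation shows that its norm on $\ell^p$ decays exponentially in $j$. Hence $\|e_{n,v}\|_p\leq M$, with $M$ independent of $n$ and $v$.

Fix $m$. For large $n$ the tree has a node $w$ in generation $m$. This node and the root $v$ have length at most $R_2+mR_1$, so along a subsequence they do not depend on $n$. We have
$$\|f(tv)-f(tw)\|\leq e_{n,v}(t)+e_{n,w}(t)+\diam f(t\gamma_n).$$
Take the $\ell^p$-norm over a finite set of $t$, let $n\to\infty$, and then exhaust $G$. This gives $\|c(v^{-1}w)\|\leq2M$. But $v^{-1}w$ is $D_1$-thick and has length at least $m$. As $m$ is arbitrary, Lemma \ref{lem:thick}(1) contradicts relative properness.
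\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hyp}]
The first assertion follows from Theorem \ref{converse} and Propositions \ref{prop:rel} and \ref{prop:Q}(3), and it also holds for two-ended groups. The $H_i$ are hyperbolic, being undistorted. A proper cocycle of $G$ in a multiple of $\ell^p(G)$ is relatively proper, and restricts to a proper cocycle of $H_i$ in a multiple of $\ell^p(H_i)$. This gives one inequality. The other follows from Theorem \ref{main} with $E_i=\ell^p(H_i)^{N_i}$, since the representation induced from $\ell^p(H_i)$ is $\ell^p(G)$.
\end{proof}

\section{Rigidity at the critical exponent}
Let $X$ be the quaternionic hyperbolic plane, with sectional curvature in $[-4,-1]$. Let $\bG=PSp(2,1)=\bK\bA\bN$ be an Iwasawa decomposition, with $\bK$ fixing $o\in X$. Let $\Gamma<\bG$ be a torsion-free cocompact lattice. It is hyperbolic, it has property (T) \cite{BHV}, and $\Confdim\partial\Gamma=10$ \cite{Pan2}. This section proves the following.

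\begin{thm}\label{rigidity}
There is a locally bounded function $\psi:\R_+\to\R_+$ such that:
\begin{enumerate}
\item $\psi(d(x,y))$ is a pseudo-metric on $X$, and $\liminf_{r\to\infty}\psi(r)^{10}/r>0$;
\item $\Gamma$ has an action on an $L^{10}$ space whose cocycle has norm $\psi(d(o,\gamma o))$;
\item for every action of $\Gamma$ on an $L^{10}$ space, with cocycle $b$, there is $\kappa\geq0$ such that $\|b(\gamma)\|=\kappa\,\psi(d(o,\gamma o))+O(1)$.
\end{enumerate}
\end{thm}

\subsection{Generalities on Kazhdan groups}
Let a discrete group $\Lambda$ with property (T) act on $L^p(\Omega,\mu)$, where $p>2$. By the Banach--Lamperti theorem, the linear part comes from a nonsingular action on $\Omega$:
$$\pi(g)v(\omega)=\chi_g(\omega)\,v(g^{-1}\omega),\qquad|\chi_g|^p=dg_*\mu/d\mu.$$
Let $\Omega_\Lambda$ be the largest set, modulo null sets, on which $\mu$ is equivalent to a finite invariant measure. The affine action splits over $\Omega_\Lambda$ and its complement. The first two parts of the next lemma are known, see \cite{BFGM,MS}.

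\begin{lemma}\label{lem:T}
\begin{enumerate}
\item The action on $L^p(\Omega_\Lambda)$ has bounded orbits.
\item On $L^p(\Omega\setminus\Omega_\Lambda)$ one has $\|v\|\leq C\max_s\|\pi(s)v-v\|$, where $s$ ranges over a finite generating set.
\item If $\Lambda_1,\Lambda_2$ have property (T) and $b$ is the cocycle of an action of $\Lambda_1\times\Lambda_2$ on $L^p(\Omega)$, then
$\|b(g_1,g_2)\|=(\|b(g_1,1)\|^p+\|b(1,g_2)\|^p)^{1/p}+O(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) After a change of density, $\mu$ is finite and invariant, and $\pi$ is isometric on every $L^r$. By property (T), $b(g)=v-\pi(g)v$ for some $v\in L^2$ orthogonal to the invariant vectors. Let $A$ be the average of $\pi$ over a finite symmetric generating set containing $1$. On $L^2$, the powers $A^n$ converge exponentially fast in norm to the projection $A^\infty$ on the invariant vectors. On $L^\infty$ we have $\|A^n-A^\infty\|\leq2$, so the convergence is exponential on $L^p$ by interpolation. Since $(1-A)v\in L^p$, the series $v=\sum_{n\geq0}(A^n-A^\infty)(1-A)v$ converges in $L^p$.

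(2) The Mazur map $v\mapsto\operatorname{sign}(v)|v|^{p/2}$ is uniformly continuous on the unit sphere and conjugates $\pi$ to an orthogonal representation on $L^2$. A nonzero invariant vector $w$ would give a finite invariant measure $w^2\mu$, so there is none. By property (T) there are no almost invariant vectors in $L^2$, hence none in $L^p$.

(3) The set $\Omega_{\Lambda_1}$ is invariant under both factors, and on it $b$ is bounded on $\Lambda_1$ by (1). On its complement $b$ is bounded on $\Lambda_2$, by (2) and the identity $\pi(s)b(g)-b(g)=\pi(g)b(s)-b(s)$ for $s\in\Lambda_1$ and $g\in\Lambda_2$.
\end{proof}

\subsection{The model action}
For a nonzero continuous homomorphism $\lambda:\bN\to\R$, define $f_\lambda:X\to\R$ by $f_\lambda(nao)=\lambda(n)$, where $n\in\bN$ and $a\in\bA$. Let $\FF$ be the set of all $\bG$-translates of these functions, modulo additive constants. The norm of the gradient of $f\in\FF$ is $e^{-\beta}$ for a Busemann function $\beta$, whose center we call the center of $f$. The function $f$ extends continuously to $\partial X$ minus its center.

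The group $\bN$ fixes the class of $f_\lambda$, and the element $a_s\in\bA$ of translation length $s$ towards the center multiplies it by $e^{-s}$. The centralizer of $\bA$ in $\bK$ is transitive on the spheres of $\operatorname{Hom}(\bN,\R)=\R^4$. Hence $\FF$ is a homogeneous space of $\bG$, whose stabilizer is a compact extension of $\bN$, and it carries an invariant Radon measure $m_0$.

The root spaces of $\bN$ have dimensions $4$ and $3$, so the Haar measure of $\bG$ is $e^{10s}\,dk\,ds\,dn$ in the coordinates $ka_sn$. Therefore $m_0$ is proportional to $t^{-11}dt\,dk$ in the coordinates $t\,(k\cdot f_\lambda)$, $t>0$.

\begin{proof}[Proof of Theorem \ref{rigidity}(1) and (2)]
Consider the functions $\Phi$ on $\FF$ with $\Phi(tf)=t\Phi(f)$ for $t>0$. The $\bG$-invariant quantity $m_0\{|\Phi|>1\}$ is a constant times $\int_\bK|\Phi(k\cdot f_\lambda)|^{10}dk$. So its tenth root is the norm of an $L^{10}$ space, on which $\bG$ acts by linear isometries. The formula $b(g)(f)=f(go)-f(o)$ defines a continuous cocycle. As $X$ is two-point homogeneous, we can define $\psi$ by
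$$\psi(d(x,y))^{10}=m_0\{f\in\FF:|f(x)-f(y)|>1\}.$$
Only the lower bound remains to be proved.

Let $\sigma$ be a geodesic line. Choose $f\in\FF$ whose center is not an endpoint of $\sigma$, and whose values at the two endpoints differ by $2$. There are $T$ and a compact neighborhood $\mathcal O$ of $f$, with centers away from these endpoints, such that $|f'(\sigma(t))-f'(\sigma(-t'))|>1$ for all $f'\in\mathcal O$ and $t,t'\geq T$. The images of $\mathcal O$ under the powers of a long translation along $\sigma$ have disjoint sets of centers. The number of these images contained in $\{f':|f'(\sigma(r))-f'(\sigma(0))|>1\}$ grows at least linearly in $r$, and each has measure $m_0(\mathcal O)>0$.
\end{proof}

\subsection{A Bochner formula}
Let $J_1,J_2,J_3$ be a local frame of the quaternionic structure. The expressions below do not depend on it, and we may compute at a point where $\nabla J_a=0$. The curvature tensor is given by
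\begin{multline*}
-R(x,y)z=\ip yzx-\ip xzy\\
+\sum_a\big(\ip{J_ay}zJ_ax-\ip{J_ax}zJ_ay-2\ip{J_ax}yJ_az\big).
\end{multline*}
In particular the Ricci curvature is $-16$, and $\sum_iR(E_i,J_aE_i)=16J_a$ for any orthonormal basis $(E_i)$. We also use the parallel tensor
$$B(v,w)x=\ip xvw+\ip xwv-\sum_a\big(\ip x{J_av}J_aw+\ip x{J_aw}J_av\big).$$

Let $f:X\to\R$ be $10$-harmonic, that is, a weak solution of $\dv(|\nabla f|^8\nabla f)=0$. It is $C^{1,\epsilon}$ by \cite{Tol}, and smooth where $\nabla f\neq0$ by elliptic regularity. Put $\alpha=\nabla f$ and $u=|\alpha|$. Where $u>0$, let $S=\nabla\alpha$ be the Hessian, $\nu=\alpha/u$ and $e_a=J_a\nu$. Let $\HH\nu$ be the span of $\nu,e_1,e_2,e_3$, and let $W$ be its orthogonal complement, of dimension $4$. Define
\begin{align*}
V_0&=u^8\big(S\alpha-(\tr S)\alpha\big),\qquad V_1=u^8\sum_aJ_aSJ_a\alpha,\\
V_2&=u^6\sum_a\big(\ip{S\alpha}{J_a\alpha}J_a\alpha-\ip{SJ_a\alpha}{J_a\alpha}\alpha\big),\qquad V=9V_0-4V_1-4V_2.
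\end{align*}
Expressions involving $S$ are extended by $0$ on $\{u=0\}$.

\begin{prop}\label{prop:bochner}
For every $\eta\in C_c^\infty(X)$,
\begin{equation}\label{eq:cacc}
\int\eta^2u^8|S|^2\leq C\int(\eta^2+|\nabla\eta|^2)u^{10},
\end{equation}
where $C$ is universal. In the sense of distributions $\dv V=u^8L$, for a function $L$ with $0\leq L\leq C|S|^2$. At a point where $u>0$ and $L=0$, the vector $w=\nabla\log u$ lies in $W$, and $S=B(\alpha,w)$.
\end{prop}
\begin{proof}
We first work on $\{u>0\}$. Let $S_1$ and $S_2$ be the diagonal blocks of $S$ on the span of the $e_a$ and on $W$, and put
$$t_0=\ip{S\nu}\nu,\qquad t_1=\tr S_1,\qquad t_2=\tr S_2,\qquad y=(\ip{S\nu}{e_a})_a\in\R^3.$$
Let $z_0$ and $z_a$ be the $W$-components of $S\nu$ and $J_aSe_a$, and let $z=z_1+z_2+z_3$. The equation of $f$ reads $\tr S=-8t_0$, that is, $t_2=-9t_0-t_1$. With $a$ ranging over $1,2,3$, we have
\begin{align*}
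|S|^2&=t_0^2+2|y|^2+|S_1|^2+|S_2|^2+2|z_0|^2+2\textstyle\sum_a|z_a|^2,\\
|S\nu|^2&=t_0^2+|y|^2+|z_0|^2,\\
\textstyle\sum_a|Se_a|^2&=|y|^2+|S_1|^2+\textstyle\sum_a|z_a|^2,\\
q:=\textstyle\sum_a\ip{S\nu}{J_aSe_a}&=|y|^2-t_0t_1+\ip{z_0}z,\\
\textstyle\sum_a\tr(J_aSJ_aS)&=|S|^2-(t_0+t_1)^2-t_2^2-2|z_0-z|^2.
\end{align*}
For the last line, the left side equals $|S|^2-4|S'|^2$, where $S'=\frac14(S-\sum_aJ_aSJ_a)$ is the part of $S$ that commutes with the $J_a$. The diagonal blocks of $S'$ on $\HH\nu$ and $W$ are the scalars $(t_0+t_1)/4$ and $t_2/4$, and its off-diagonal block sends $\nu$ to $(z_0-z)/4$.

Now differentiate, using $\nabla u=S\nu$, $\tr(J_aS)=0$ and the Ricci identity
\begin{equation}\label{eq:ricci}
(\nabla_xS)x'-(\nabla_{x'}S)x=R(x,x')\alpha.
\end{equation}
The terms containing $\nabla S$ in $\dv V_0$, $\dv V_1$ and $\dv V_2$ add up respectively to
$$u^8\operatorname{Ric}(\alpha,\alpha),\qquad-\frac{u^8}2\sum_{a,i}\ip{R(E_i,J_aE_i)\alpha}{J_a\alpha},\qquad u^6\sum_a\ip{R(J_a\alpha,\alpha)\alpha}{J_a\alpha}.$$
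With $\tr S=-8t_0$ we obtain
\begin{align*}
u^{-8}\dv V_0&=|S|^2+8|S\nu|^2-16u^2,\\
u^{-8}\dv V_1&=\textstyle\sum_a\tr(J_aSJ_aS)+8q-24u^2,\\
u^{-8}\dv V_2&=6|y|^2+2t_0t_1+\textstyle\sum_a|Se_a|^2+3q-12u^2.
\end{align*}
The curvature terms cancel in $V$, and $\dv V=u^8L$ with
\begin{multline*}
L=81t_0^2+44t_0t_1+4t_1^2+4t_2^2+|S_1|^2+5|S_2|^2\\
+10|y|^2+10|3z_0-z|^2+2\sum_{1\leq a<a'\leq3}|z_a-z_{a'}|^2.
\end{multline*}
Let $S_1^\circ,S_2^\circ$ be the traceless parts of $S_1,S_2$. Substituting $t_2=-9t_0-t_1$, the first line becomes
$$|S_1^\circ|^2+5|S_2^\circ|^2+\tfrac1{12}\big(6075\,t_0^2+1662\,t_0t_1+115\,t_1^2\big).$$
This is positive definite, since $831^2=690561<698625=6075\cdot115$. Hence $L\geq0$. If $L=0$, then $t_0,y,S_1,S_2$ vanish and $z_1=z_2=z_3=z_0$. This says exactly that $S=B(\alpha,w)$, with $w=z_0/u=\nabla\log u$.

It remains to cross the critical set. Let $\zeta$ be smooth and nondecreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Integrate the divergence of $\eta^2\zeta(u/\epsilon)V_0$. The term containing $\zeta'$ is nonnegative, because $\ip{\nabla u}{V_0}=u^9(|S\nu|^2+8t_0^2)$. Hence
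$$\int\eta^2\zeta(u/\epsilon)u^8|S|^2\leq16\int\eta^2u^{10}+C\int|\eta||\nabla\eta|\,\zeta(u/\epsilon)u^9|S|.$$
Young's inequality and $\epsilon\to0$ give \eqref{eq:cacc}. Finally $|V|\leq Cu^9|S|$, so
$$|\ip{\nabla(\zeta(u/\epsilon))}V|\leq Cu^8|S|^2\,\mathbf 1_{\{\epsilon\leq u\leq2\epsilon\}}.$$
This tends to $0$ in $L^1_{\rm loc}$ by \eqref{eq:cacc}, and so $\dv V=u^8L$ on all of $X$.
\end{proof}

\subsection{The equality case}
\begin{prop}\label{prop:equality}
If $f$ is $10$-harmonic and nonconstant, and $L=0$ on $\{u>0\}$, then $f\in\FF$.
\end{prop}
\begin{proof}
On $\{u>0\}$, let $P=\nabla w$ be the Hessian of $\log u$, and put
$$\Pi=\tfrac12B(w,w)=w\otimes w-\sum_aJ_aw\otimes J_aw.$$
Differentiating $\ip w\alpha=\ip w{J_a\alpha}=0$ shows that $P=-|w|^2$ on $\HH\nu$. Being symmetric, $P$ preserves $W$. Differentiating $S=B(\alpha,w)$ gives $\nabla_xS=B(Sx,w)+B(\alpha,Px)$. Thus, for $x\in W$,
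\begin{align*}
(\nabla_{e_1}S)\nu&=-2u|w|^2e_1,&(\nabla_\nu S)e_1&=2u|w|^2e_1,\\
(\nabla_xS)\nu&=u(\Pi x+Px),&(\nabla_\nu S)x&=2u\,\Pi x.
\end{align*}
As $R(e_1,\nu)\alpha=-4ue_1$ and $R(x,\nu)\alpha=-ux$, identity \eqref{eq:ricci} yields $|w|=1$ and $P=\Pi-1$.

Since $|\nabla\log u|=1$, the continuous function $u$ cannot reach $0$ along a geodesic segment, so $u>0$ on $X$. The function $\beta=-\log u$ has unit gradient, and its Hessian $1-\Pi$ is nonnegative. It is therefore a Busemann function \cite[Proposition II.8.22]{BH}. After translating $f$, we may assume that its center is the point fixed by $\bA\bN$.

Keeping $w=-\nabla\beta$ fixed, consider the vector space of fields $\alpha'$ that are orthogonal to $w$ and to the $J_aw$, and satisfy $\nabla\alpha'=B(\alpha',w)$. For each of them $e^\beta|\alpha'|$ is constant. So this is a Euclidean space of dimension at most $4$, on which $\bA\bN$ acts by linear similarities. A connected solvable group of linear similarities is abelian. Hence $\bN$, the commutator subgroup of $\bA\bN$, acts trivially, and in particular fixes $\alpha$. It follows that $f(nx)-f(x)=\lambda(n)$ for a homomorphism $\lambda:\bN\to\R$. As $\alpha\perp w$, the function $f$ is constant on $\bA o$. Thus $f=f_\lambda$ up to a constant.
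\end{proof}

\subsection{Harmonic maps to $L^{10}$}
\begin{proof}[Proof of Theorem \ref{rigidity}(3)]
By Lemma \ref{lem:T}(1) we may assume that $\Omega_\Gamma$ is empty. Choose $\theta\geq0$ in $C_c^\infty(X)$ with $\sum_\gamma\theta\circ\gamma=1$.

Consider the equivariant maps $F:X\to L^{10}(\Omega)$ such that the family $f_\omega=F(\cdot)(\omega)$ belongs to $L^{10}(\Omega,W^{1,10}(\mathcal B))$ for every ball $\mathcal B$. One of them is $x\mapsto\sum_\gamma\theta(\gamma^{-1}x)b(\gamma)$. Equivariance means that
\begin{equation}\label{eq:equiv}
f_\omega(\gamma x)=\chi_\gamma(\omega)f_{\gamma^{-1}\omega}(x)+b(\gamma)(\omega).
\end{equation}
The function $e(x)=\int_\Omega|\nabla f_\omega(x)|^{10}d\mu$ is $\Gamma$-invariant, so the energy $\mathcal E(F)=\int_X\theta e$ controls its integral on every ball.

Let $v$ be the mean of $F$ on a fixed ball $\mathcal B$. For a generator $s$, the mean on $s\mathcal B$ is $s\cdot v$, and the Poincar\'e inequality on a larger ball gives $\|s\cdot v-v\|\leq C\mathcal E(F)^{1/10}$. By Lemma \ref{lem:T}(2), $\|v\|\leq C(1+\mathcal E(F)^{1/10})$. A minimizing sequence is thus bounded in each of the reflexive spaces above, and a weak limit $F$ minimizes $\mathcal E$.

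Vary $F$ in the direction $\sum_\gamma\eta(\gamma^{-1}x)\pi(\gamma)v'$, with $\eta\in C_c^\infty(X)$ and $v'\in L^{10}(\Omega)$. Unfolding the first variation gives
$$\int_\Omega v'(\omega)\int_X|\nabla f_\omega|^8\ip{\nabla f_\omega}{\nabla\eta}\,d\mu(\omega)=0.$$
Hence almost every $f_\omega$ is $10$-harmonic. We take its $C^1$ representative, so that \eqref{eq:equiv} holds for all $x$.

Let $u_\omega,V_\omega,L_\omega$ be associated with $f_\omega$. By \eqref{eq:cacc}, the field $\overline V=\int_\Omega V_\omega\,d\mu$ is locally integrable. Since $V$ is even and homogeneous of degree $10$ in $f$, equation \eqref{eq:equiv} shows that $\overline V$ is $\Gamma$-invariant. Therefore
$$\int_\Omega\int_X\theta\,u_\omega^8L_\omega\,d\mu=-\int_X\ip{\nabla\theta}{\overline V}=-\int_{\Gamma\backslash X}\Big\langle\nabla\sum_\gamma\theta\circ\gamma,\overline V\Big\rangle=0.$$
The same holds for the translates of $\theta$. By Proposition \ref{prop:equality}, almost every $f_\omega$ is constant or belongs to $\FF$.

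We now pass to an invariant measure by a form of the Maharam extension, as in \cite{MS}. Discard those $\omega$ for which $f_\omega$ is constant, and let $m$ be the image of $\mu\otimes5|t|^{-11}dt$ under the map $(\omega,t)\mapsto tf_\omega\in\FF$, where $t\in\R\setminus\{0\}$. By \eqref{eq:equiv} and the relation $|\chi_\gamma|^{10}=d\gamma_*\mu/d\mu$, the measure $m$ is $\Gamma$-invariant. Choose $x_0$ with $e(x_0)<\infty$ and $F(x_0)\in L^{10}(\Omega)$. Integrating in $t$ gives
$$m\{|\nabla f(x_0)|>r\}=r^{-10}e(x_0),\qquad m\{|f(\gamma x_0)-f(x_0)|>1\}=\|F(\gamma x_0)-F(x_0)\|^{10}.$$
The first equality shows that $m$ is a Radon measure. Lifting it to $\bG$, we obtain a finite $\bN$-invariant measure on the compact space $\Gamma\backslash\bG$. The action of $\bN$ on this space is uniquely ergodic by Veech's theorem \cite{Vee}, so $m=\kappa^{10}m_0$ for some $\kappa\geq0$. The second equality now reads
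$$\|\gamma\cdot F(x_0)-F(x_0)\|=\kappa\,\psi(d(x_0,\gamma x_0)).$$
Replacing $F(x_0)$ by $0$ and $x_0$ by $o$ changes each side by a bounded amount.
\end{proof}

\section{Groups without proper actions on $L^{10}$}
We keep the lattice $\Gamma$. Choose $a_1,a_2\in\Gamma$ generating maximal cyclic subgroups, with translation lengths $l_1<l_2$. Then $\Gamma$ is hyperbolic relative to $\{\langle a_1\rangle,\langle a_2\rangle\}$ \cite[Theorem 7.11]{Bow}. By Theorem \ref{rigidity}, every action of $\Gamma$ on an $L^{10}$ space has a constant $\kappa$ such that
\begin{equation}\label{eq:powers}
\|b(a_i^n)\|=\kappa\,\psi(nl_i)+O(1)\qquad(i=1,2,\ n\geq0),
\end{equation}
and the orbits are bounded if $\kappa=0$.

We use two cases of Dahmani's combination theorem \cite[Theorem 0.1 (2) and (3$'$)]{Dah}. Amalgamating a relatively hyperbolic group along a peripheral subgroup $P$ with a finitely generated group $H\supset P$ gives a relatively hyperbolic group, in which $H$ replaces $P$. An HNN extension that conjugates $P$ into a peripheral subgroup not conjugate to $P$ is relatively hyperbolic, with $P$ removed from the family.

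\begin{proof}[Proof of Theorem \ref{examples}(1)]
Let $G_1=\langle\Gamma,t\mid ta_1t^{-1}=a_2\rangle$. It is hyperbolic relative to $C=\langle a_2\rangle$, hence hyperbolic \cite{Osi}. Carrasco and Mackay \cite[Theorem 1.1]{CM} proved that if a hyperbolic group is not virtually free and splits over elementary subgroups, its conformal dimension is the maximum of $1$ and those of its infinite vertex groups. So $\Confdim\partial G_1=10$, and $Q(G_1,\{C\})=10$ by Corollary \ref{cor:hyp}.

In any action of $G_1$ on an $L^{10}$ space we have $\|b(a_2^n)\|=\|b(a_1^n)\|+O(1)$. If $\kappa>0$, then \eqref{eq:powers} gives $\psi(nl_2)=\psi(nl_1)+O(1)$. Since $|\psi(r)-\psi(r')|\leq\psi(|r-r'|)$ and $\psi$ is locally bounded, it follows that $\psi(rl_2/l_1)\leq\psi(r)+O(1)$ for all $r$. Then $\psi(r)=O(\log r)$, contrary to Theorem \ref{rigidity}(1). So $\kappa=0$, and $\Gamma$ has bounded orbits. The case $p<10$ follows from Remark \ref{rem:MS}.
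\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}(2)]
Let $H=\Gamma\times\Gamma$, which acts properly on an $L^{10}$ space by Theorem \ref{rigidity}. Using a third copy of $\Gamma$, define
$$G_2=\langle\Gamma,H,t\mid a_1=(a_1,1),\ ta_2t^{-1}=(a_2,a_2)\rangle.$$
This group is hyperbolic relative to $H$.

Let $G_2$ act on an $L^{10}$ space, and let $\kappa_0,\kappa_1,\kappa_2$ be the constants of the subgroups $\Gamma$, $\Gamma\times1$ and $1\times\Gamma$. By \eqref{eq:powers} and Lemma \ref{lem:T}(3), the two relations give
$$\kappa_0=\kappa_1\qquad\text{and}\qquad\kappa_0^{10}=\kappa_1^{10}+\kappa_2^{10}.$$
Hence $\kappa_2=0$, the subgroup $1\times\Gamma$ has bounded orbits, and the action is not proper.

It remains to construct a relatively proper action. Let $r:G_2\to\Gamma$ be the retraction that is the first projection on $H$ and sends $t$ to $1$. We twist $r$ at random along the edges of the Bass--Serre tree $\mathcal T$. Its edges are the cosets $g\langle a_1\rangle$, oriented from $g\Gamma$ to $gH$, and $g\langle a_2\rangle$, oriented from $g\Gamma$ to $gt^{-1}H$. For $e=g\langle a_i\rangle$ put $a_e=r(ga_ig^{-1})$.

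Let $\Omega$ be the space of $\{0,1\}$-labelings of the edges, with the uniform product measure. If $e_1,\dots,e_{2m}$ is the edge path from the vertex $\Gamma$ to $g\Gamma$, set
$$\sigma(g,\omega)=a_{e_1}^{\omega(e_1)}a_{e_2}^{-\omega(e_2)}\cdots a_{e_{2m}}^{-\omega(e_{2m})}\,r(g)\in\Gamma,$$
the signs recording the orientations. Backtracking cancels in such products, and $a_{ge}=r(g)a_er(g)^{-1}$. Hence $\sigma(gg',\omega)=\sigma(g,\omega)\sigma(g',g^{-1}\omega)$. Let $E$ be an $L^{10}$ space with a proper action of $\Gamma$. Then $G_2$ acts on $L^{10}(\Omega,E)$ by
$$(g\cdot\Phi)(\omega)=\sigma(g,\omega)\cdot\Phi(g^{-1}\omega).$$
Take the $\ell^{10}$-sum with the standard action on the edges of $\mathcal T$, whose cocycle at $g$ has norm $(2m)^{1/10}$.

Let $g$ range over a set on which the resulting cocycle is bounded. Then $m$ is bounded. Each value of $\sigma(g,\cdot)$ is taken with probability at least $2^{-2m}$, so all these values lie in a fixed finite subset of $\Gamma$. They include $r(g)$ and the elements $a_{e_j}^{\pm1}r(g)$. Hence $r(g)$ and the $a_{e_j}$ lie in a fixed finite set.

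Reading the edge path, write $g=\gamma_0h_1\gamma_1\cdots h_m\gamma_m$, with $\gamma_j\in\Gamma$ and $h_j\in\{1,t^{-1}\}H\{1,t\}$. Put $g_0=1$ and $g_j=\gamma_0h_1\cdots\gamma_{j-1}h_j$. The path enters the vertex $g_j\Gamma$ through an edge represented by $g_j$ if $j>0$, and leaves it through an edge represented by $g_j\gamma_j$ if $j<m$. The centralizer of $a_i$ in $\Gamma$ is $\langle a_i\rangle$. So all the elements $r(g_j)$ and $r(g_j\gamma_j)$ lie in a fixed finite union of left cosets of $\langle a_1\rangle$ and $\langle a_2\rangle$. The powers of $a_1$ and $a_2$ have bounded relative length, and therefore so does $\gamma_j=r(g_j)^{-1}r(g_j\gamma_j)$. Thus $g$ has bounded relative length, and the action is relatively proper.
\end{proof}

\end{document}
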